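# Algebraicity of locally acyclic sheaves and of nearby cycles on v-sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every universally locally acyclic (ULA) étale complex on the v-sheaf of a scheme of characteristic $p$ comes from the scheme. We then show that ULA complexes have algebraic, constructible nearby cycles on v-sheaves over $\operatorname{Spd}\mathcal O_C$ that satisfy the usual finiteness conditions and whose special fibre is a scheme. Both proofs use the rescaling idea of Kim's descent theorem for Novikov rings.

## 1. Introduction

Fix primes $\ell\ne p$ and a commutative ring $\Lambda$ killed by a power of $\ell$. All functors are derived.

An $\mathbb F_p$-scheme $X$ has two associated v-sheaves, obtained by sheafifying
$$X^{\rm an}(T,T^+)=X(T),\qquad X^\diamond(T,T^+)=X(T^+).$$
(The first is written $X^\Diamond$ in [ECD].) There is an analytification functor $c^*$ from étale complexes on $X$ to étale complexes on either v-sheaf. Complexes in its image are called *algebraic*. Most complexes are not algebraic.

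Let $C$ be a complete algebraically closed nonarchimedean field with residue field $k$ of characteristic $p$. Let $\mathcal X$ be a v-sheaf over $\operatorname{Spd}\mathcal O_C$, with generic and special fibres
$$\mathcal X_\eta\xrightarrow{\,j\,}\mathcal X\xleftarrow{\,i\,}\mathcal X_s .$$
Often $\mathcal X_s=Z^\diamond$ for a scheme $Z$, although $\mathcal X$ is not a formal scheme. Local models of moduli of $p$-adic shtukas are examples. We address two questions.

1. Is every ULA complex on $Z^\diamond$ algebraic?
2. If $A$ is ULA on $\mathcal X_\eta$, do its nearby cycles $\Psi A=i^*j_*A$ come from a constructible complex on $Z$?

### Previous results

- The functor $c^*$ is fully faithful, by Scholze [ECD, §27] for $X^{\rm an}$ and Gleason–Lourenço [GL, §4] for $X^\diamond$. It preserves the ULA property; compare [FS, IV.2.30] and [AGLR, Appendix A]. It is studied further in [GHILZ].
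- Kim [Kim] proved that finite étale covers of $S^\diamond$, and hence local systems, are algebraic.
- For schemes over $\mathcal O_C$, Hansen–Scholze [HS] proved that $j_*$ identifies constructible complexes on the generic fibre with ULA complexes.
- For local Hecke stacks, both questions were answered by Anschütz–Gleason–Lourenço–Richarz [AGLR, §6], following [FS, §VI.6]. They use the stratification by orbits, and note that "there is no general theory of nearby cycles for v-sheaves".
- For general v-sheaves, [GL] compares $\Psi$ with formal nearby cycles *assuming* that $\Psi A$ is algebraic. Gleason [G] proves henselianity theorems for global cohomology.

To my knowledge, both questions were open in general. We answer both.

### New results

**Theorem A.** *Let $X\to S$ be a separated, finitely presented morphism of qcqs $\mathbb F_p$-schemes. Analytification gives equivalences*
$$D^{\rm ULA}(X/S)\;\simeq\;D^{\rm ULA}(X^{\rm an}/S^{\rm an})\;\simeq\;D^{\rm ULA}(X^\diamond/S^\diamond).$$
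*In particular, if $Z$ is separated and of finite type over $k$, the ULA complexes on $Z^\diamond$ over $\operatorname{Spd}k$ are exactly the perfect-constructible complexes on $Z$.*

**Theorem B.** *Let $f:\mathcal X\to\operatorname{Spd}\mathcal O_C$ be compactifiable and representable in spatial diamonds, with $\operatorname{dim.trg}f<\infty$. Suppose that $\mathcal X_s\cong Z^\diamond$ over $\operatorname{Spd}k$, with $Z$ separated and of finite type over $k$.*

1. *Restriction $j^*:D^{\rm ULA}(\mathcal X/\operatorname{Spd}\mathcal O_C)\to D^{\rm ULA}(\mathcal X_\eta/\operatorname{Spd}C)$ is an equivalence, with inverse $j_*$.*
2. *If $A$ is ULA on $\mathcal X_\eta$, then $\Psi A=c^*B$ for a unique perfect-constructible complex $B$ on $Z$.*
3. *The functor $A\mapsto B$ commutes with Verdier duality and exterior products, and $R\Gamma(\mathcal X_\eta,A)\cong R\Gamma(Z,B)$.*

Perfection changes neither étale sites nor v-sheaves, so both theorems also cover perfect schemes. Theorem B supplies the algebraicity hypothesis of [GL] for all ULA complexes on such $\mathcal X$.

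**Corollary C.** *For every $\mathbb F_p$-scheme $S$, the categories of finite étale covers of $S$, $S^{\rm an}$ and $S^\diamond$ are equivalent.*

For $S^\diamond$ this is Kim's result. For $S^{\rm an}$ it is a Riemann existence theorem in characteristic $p$, with no properness or tameness assumption.

### Method

Kim's idea is that an object over $\operatorname{Spd}R$, once pulled back to $R((t))$, cannot depend on the parameter $t$. Comparing two parameters $t,u$ makes it invariant under the dilations $t\mapsto t^\lambda$, and a limit of dilations recovers discrete data.

We use this twice. In Proposition 3.1 it identifies the right adjoint of $c^*$ with a nearby cycles functor. In Lemma 5.2 it lifts coordinates on $Z$ to $\mathcal X$, up to a fixed power of $t$. In both cases we finish with a Künneth formula and the dualizability description of local acyclicity from [LZ], [HS] and [FS].

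## 2. Quoted results and preliminaries

For a small v-sheaf $Y$, put $D(Y)=D_{\text{ét}}(Y,\Lambda)$. This category is left complete. For a scheme $X$, put $D(X)=D(X_{\text{ét}},\Lambda)$, and let $D_c(X)$ denote the perfect-constructible complexes. If $X$ is of finite type over an algebraically closed field, these are the compact objects of $D(X)$.

A complex on $Y$ is *overconvergent* if its pullback to every geometric point $\operatorname{Spa}(L,L^+)$ is constant. This property is stable under pullbacks, tensor products, cones and truncations. Algebraic complexes have it.

Call a map *admissible* if it is compactifiable, representable in locally spatial diamonds, and of finite $\operatorname{dim.trg}$. Call it *finite-dimensional* if it is a quasicompact injection followed by a quasicompact admissible map.

We use the following results.

**(Q1)** [ECD, 19.5(ii)] If $Y$ lies over an algebraically closed discrete field $K$, and $F/K$ is a complete algebraically closed nonarchimedean field with $K\subset\mathcal O_F$, then $D(Y)\to D(Y\times_K\operatorname{Spa}F)$ is fully faithful.

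**(Q2)** [ECD, 14.9] Cohomology of bounded below complexes takes cofiltered limits of spatial diamonds to colimits.

**(Q3)** [ECD, 17.6] Direct image along a qcqs map commutes with base change on bounded below complexes. Along a finite-dimensional map it has finite cohomological dimension [ECD, 21.14, 22.11 and its proof]. It then commutes with base change and direct sums on all complexes.

**(Q4)** [FS, §IV.2] Let $f:Y\to T$ be admissible. A complex $A$ is ULA if it is overconvergent and satisfies the following condition: after any base change to a locally spatial diamond, $(fe)_!e^*A$ is perfect-constructible for every separated étale $e$ with $fe$ quasicompact.

Equivalently, there are a complex $A'$ and maps
$$\Delta_!\Lambda\to A'\boxtimes A,\qquad f_!(A\otimes A')\to\Lambda \tag{2.1}$$
satisfying the two triangle identities of an adjunction. In that case $A'$ is the relative Verdier dual $\mathbb DA$. It is ULA and commutes with base change, and
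$$\mathbb D\mathbb DA=A,\qquad \mathbb DA\otimes f^*N=\mathcal Hom(A,f^!N)\quad(N\in D(T)). \tag{2.2}$$
Being ULA is local on $Y$ and v-local on $T$. It is stable under base change, cones, exterior products and proper direct images.

**(Q5)** [HS, 1.6–1.8] Let $X\to S$ be as in Theorem A. A complex $B\in D_c(X)$ is ULA if and only if it admits data (2.1). This holds if and only if $B=j_*j^*B$ after every base change to a rank one valuation ring with algebraically closed fraction field, where $j$ is the inclusion of the generic fibre.

Over any valuation ring with algebraically closed fraction field, $j_*$ takes perfect-constructible complexes to ULA complexes and satisfies the Künneth formula. Over a field, every perfect-constructible complex is ULA. The functor $S'\mapsto D^{\rm ULA}(X_{S'}/S')$ is an arc-sheaf and takes cofiltered limits of affine schemes to colimits.

**(Q6)** [ECD, 27.1, 27.2, 27.4] The functor $c^*:D(X)\to D(X^{\rm an})$ commutes with colimits, tensor products, pullbacks and $f_!$. It is fully faithful on $D^+(X)$. It is fully faithful on $D(X)$ if $X$ is of finite type over an algebraically closed field.

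**(Q7)** A rigid affinoid of dimension $d$ over $C$ has $\ell$-cohomological dimension at most $2d$ [Hub, §2.8]. For the closed ball $\mathbb B^n_C$, the category $D(\mathbb B^n_C)$ is compactly generated by the $h_!\Lambda$, with $h:U\to\mathbb B_C^n$ étale and $U$ affinoid. Its compact objects are the perfect-constructible ones [ECD, 15.6, 20.17].

Each such $U$ can be defined by polynomial equations [Hub, §1.7]. Thus $h$ is the generic fibre of the completion of a finitely presented affine map $\mathcal U\to\mathbb A^n_{\mathcal O_C}$.

**(Q8)** [Hub, 3.5.11, 3.5.13] For the completion of a finitely presented $\mathcal O_C$-scheme, let $\psi$ be direct image from the étale site of the rigid generic fibre to that of the special fibre. It commutes with extension by zero from open formal subschemes. The complex $\psi\Lambda$ agrees with the scheme-theoretic nearby cycles.

**Lemma 2.1.** *Let $M,M'$ be overconvergent.*

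1. *If $\iota$ is a quasicompact injection whose image contains all rank one points, then $M=\iota_*\iota^*M$.*
2. *If $a$ is finite-dimensional, then $a_*M$ is overconvergent.*
3. *If $a,a'$ are finite-dimensional maps of v-sheaves over a common base, then $a_*M\boxtimes a'_*M'=(a\times a')_*(M\boxtimes M')$.*

*Proof.* For (1) and (2), (Q3) lets us take the target to be a geometric point $\operatorname{Spa}(L,L^+)$. In (1), the source is then $\operatorname{Spa}(L,L')$ with $L^+\subset L'\subset\mathcal O_L$, and $M$ is constant. The claim follows. For (2), apply (1) to the inclusion of the fibre over $\operatorname{Spa}(L,\mathcal O_L)$.

The projection formula $a_*M\otimes N=a_*(M\otimes a^*N)$ holds for overconvergent $N$. Indeed, $N$ is constant over a geometric point, and $a_*$ commutes with direct sums. Apply this formula and base change to $a\times1$, and then, using (2), to $1\times a'$. This gives (3). ∎

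**Lemma 2.2.** *If $B$ is ULA on $X/S$, then $c^*B$ is ULA on $X^{\rm an}/S^{\rm an}$ and on $X^\diamond/S^\diamond$, with dual $c^*\mathbb DB$.*

*Proof.* By (Q6), $c^*$ transports the data (2.1) to $X^{\rm an}/S^{\rm an}$. Now base change to $S^\diamond$ and restrict to the open subsheaf $X^\diamond\subset X^{\rm an}\times_{S^{\rm an}}S^\diamond$. ∎

## 3. Contraction

In §§3 and 4 we work over $k_0=\overline{\mathbb F}_p$. Let $E$ be the adic spectrum of the completed algebraic closure of $k_0((t))$.

For a map $R^+\to R$ of discrete $k_0$-algebras, let $\operatorname{Spd}(R,R^+)$ be the v-sheaf of maps $R\to T$ taking $R^+$ into $T^+$. For $S=\operatorname{Spec}R$ we have $S^{\rm an}=\operatorname{Spd}(R,k_0)$ and $S^\diamond=\operatorname{Spd}(R,R)$.

The next proposition is in the spirit of [FS, IV.5.3] and the henselianity results of [G]. We prove it by Kim's two-parameter method.

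**Proposition 3.1.** *Let $M$ be overconvergent on $Y=\operatorname{Spd}(R,R^+)$. Then $R\Gamma(Y,M)\to R\Gamma(\operatorname{Spd}(R,R),M)$ is an isomorphism.*

*Proof.* By left completeness we may assume that $M$ is bounded below. By (Q1) we may take the product with $E$.

For a function $\rho:R\to\mathbb Z_{\ge0}$ vanishing on the image of $R^+$, and $r\in\mathbb Z[1/p]_{\ge0}$, put
$$Y_{\rho,r}=\{\,|t^{r\rho(a)}a|\le1\text{ for all }a\in R\,\}\subset Y\times E .$$
This is affinoid perfectoid, being Zariski closed in a product of discs. We have $Y_{\rho,0}=\operatorname{Spd}(R,R)\times E$. The sheaf $Y\times E$ is the filtered union of the $Y_{\rho,1}$, so its cohomology is the derived limit of theirs.

Fix $\rho$ and put $H_r=H^n(Y_{\rho,r},M)$. It suffices to show that $H_1\to H_0$ is bijective.

*Independence of scale.* Let $0<r<r'$. Take a second copy $E'$ of $E$, with parameter $u$, and put
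$$T=\{|t|^{r'}\le|u|\le|t|^r\}\subset E\times E'.$$
Every finite extension of $k_0((u))$ has the form $k_0((v))$, with $u$ a unit times a power of $v$. So $T$ is a cofiltered limit of closed annuli over $E$, and is connected.

Let $Y'\subset Y\times E'$ be the analogue of $Y_{\rho,1}$ with parameter $u$. After pullback to $T$ there are inclusions
$$Y_{\rho,r}\subset Y'\subset Y_{\rho,r'}$$
inside $Y\times T$. Each of the three spaces, together with the complex $M$ on it, is pulled back from $E$ or from $E'$. Here we use that $M$ is defined on $Y$.

By (Q3), the $n$-th direct images of $M$ on $T$ are therefore constant sheaves. Restriction gives maps
$$\underline{H_{r'}}\longrightarrow\underline{H^n(Y',M)}\longrightarrow\underline{H_r}.$$
The first is bijective where $|u|=|t|^{r'}$, and the second where $|u|=|t|^r$. A map of constant sheaves on a connected space is constant, so both are isomorphisms. Hence restriction $H_{r'}\to H_r$ is bijective.

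*Passage to the limit.* By (Q2), $H_1=H^n(\bigcap_{r>0}Y_{\rho,r},M)$. Every rank one point of this intersection lies in $Y_{\rho,0}$. Lemma 2.1(1) finishes the proof. ∎

Let $c_*$ be the right adjoint of $c^*:D(\operatorname{Spec}R)\to D(Y)$. For $W=\operatorname{Spec}R'$ étale over $R$ and $M$ overconvergent, we obtain
$$R\Gamma(W,c_*M)=R\Gamma(\operatorname{Spd}(R',R^+),M)=R\Gamma(W^\diamond,M). \tag{3.1}$$
So $c_*c^*$ does not depend on $R^+$, and the full faithfulness in (Q6) holds for every $R^+$.

Now let $X=\operatorname{Spec}P$ be finitely presented over $S=\operatorname{Spec}R$. Let $(R^+,P^+)$ be either $(k_0,k_0)$ or $(R,P)$. For an affine $S$-scheme $S'=\operatorname{Spec}R'$, put
$$\mathbf X_{S'}=\operatorname{Spd}(P\otimes_RR',P^+)\longrightarrow\operatorname{Spd}(R',R^+).$$
"ULA on $\mathbf X_{S'}$" refers to this admissible map. It is a base change of the map for $S'=S$. The v-sheaf $\mathbf X=\mathbf X_S$ is $X^{\rm an}$ or $X^\diamond$.

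Choose generators $g_1,\dots,g_m$ of the ideal of the diagonal in $X\times_SX$. For $I\subset\{1,\dots,m\}$, let $W_I\subset X\times_SX$ be the affine open where $\prod_{a\in I}g_a$ is invertible.

**Lemma 3.2.** *Let $A$ be ULA and $N$ overconvergent on $\mathbf X_{S'}$. Then*
$$R\mathrm{Hom}(A,N)=\operatorname{Tot}_I\,R\Gamma\big(W_{I,S'}^\diamond,\ \mathbb DA\boxtimes N\big), \tag{3.2}$$
*a finite total complex, compatibly with base change in $S'$. Restriction to $X_{S'}^\diamond$ does not change $R\mathrm{Hom}(A,N)$.*

*Proof.* By (2.2) and base change, $\mathbb DA\boxtimes N=\mathcal Hom(p_1^*A,p_2^!N)$. Applying $\Delta^!$ gives
$$R\mathrm{Hom}(A,N)=R\mathrm{Hom}(\Delta_!\Lambda,\mathbb DA\boxtimes N).$$
This isomorphism sends $\phi$ to the composite of $1\boxtimes\phi$ with the first map in (2.1). It is therefore compatible with base change and with restriction to open subsheaves.

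The diagonal is the vanishing locus of the $g_a$. So $\Delta_!\Lambda$ is resolved by the Čech complex of the sheaves $c^*\Lambda_{W_I}$, where $\Lambda_{W_I}$ denotes extension by zero. Since $\mathbb DA\boxtimes N$ is overconvergent, (3.1) gives (3.2). The right side of (3.2) depends only on the restrictions to $X_{S'}^\diamond$. ∎

**Lemma 3.3.** *Let $S_\infty=\varprojlim S_i$ be a cofiltered limit of affine $S$-schemes. Let $A_1,A_2$ be ULA on some $X_{S_i}^\diamond$. Suppose that either*

- *(a) $A_1$ and $A_2$ are bounded, or*
- *(b) $R$ is a product of algebraically closed fields, and the $S_i$ are the clopen neighbourhoods of a point of $S$.*

*Then $\varinjlim\mathrm{Hom}_{X_{S_i}^\diamond}(A_1,A_2)=\mathrm{Hom}_{X_{S_\infty}^\diamond}(A_1,A_2)$.*

*Proof.* By (3.2), it suffices to prove the same continuity for the cohomology of $M=\mathbb DA_1\boxtimes A_2$ on the $W_{I,S_i}^\diamond$. By (Q1) and (Q2), it holds for every bounded below complex. In case (a), $M=\mathcal Hom(p_1^*A_1,p_2^!A_2)$ is bounded below.

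In case (b), $S$ is profinite and its residue fields are algebraically closed. By (Q1) and (Q7), the fibres $W_{I,s}^\diamond$ have cohomological dimension at most some $d$ independent of $s$.

A cohomology class of a sheaf on $W_{I,S_i}^\diamond$ in degree greater than $d$ vanishes on every fibre. By continuity it vanishes over a clopen neighbourhood of every point, so it is zero. Thus all the spaces involved have cohomological dimension at most $d$. By left completeness, in each degree we may replace $M$ by a bounded below truncation. ∎

## 4. Proof of Theorem A

### 4.1. Over a field

**Lemma 4.1.** *For all $M,N\in D(\mathbb B^d_C)$, the map $\psi M\boxtimes\psi N\to\psi(M\boxtimes N)$ is an isomorphism. Here $\psi$ refers to the standard formal models.*

*Proof.* Both sides commute with direct sums, by quasicompactness and finite cohomological dimension. By (Q7) we may take $M=h_!\Lambda$ and $N=h'_!\Lambda$, with algebraic models $\mathcal U$ and $\mathcal U'$.

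Factor $\mathcal U\to\mathbb A^d_{\mathcal O_C}$ as an open immersion $e$ followed by a finitely presented proper map $\pi$. Then $M=\pi_{\eta*}e_{\eta!}\Lambda$. Do the same for $N$.

The functor $\psi$ commutes with direct images, and proper direct images satisfy the Künneth formula on both fibres. So it suffices to treat $e_{\eta!}\Lambda$ and $e'_{\eta!}\Lambda$. By (Q8), this reduces to the scheme-theoretic nearby cycles of $\Lambda$ on $\mathcal U$ and $\mathcal U'$. For these the Künneth formula is in (Q5). ∎

**Proposition 4.2.** *Let $X$ be affine of finite type over an algebraically closed field $K$. Every complex $A$ on $X^\diamond$ that is ULA over $\operatorname{Spd}K$ lies in $c^*D_c(X)$.*

*Proof.* Pushing forward along a closed immersion, we may assume $X=\mathbb A^d_K$. Put $B=c_*A$, and let $N$ be the cone of $c^*B\to A$. Then $N$ is overconvergent, and $c_*N=0$ by full faithfulness.

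Let $C$ be the completed algebraic closure of $K((t))$. For $W$ affine and étale over $X$, the space $W^\diamond\times_K\operatorname{Spa}C$ is the generic fibre of the completion of $W_{\mathcal O_C}$. By (Q1) and (3.1),
$$R\Gamma(W,\psi N_C)=R\Gamma(W^\diamond,N)=R\Gamma(W,c_*N)=0.$$
Thus $\psi N_C=0$. Lemma 4.1 gives $\psi((\mathbb DA\boxtimes N)_C)=0$.

It follows that every term on the right of (3.2) vanishes, so $R\mathrm{Hom}(A,N)=0$. Also $R\mathrm{Hom}(c^*B,N)=0$ by adjunction. Hence $R\mathrm{Hom}(N,N)=0$, and $A=c^*B$.

Finally, (3.2) computes $R\mathrm{Hom}(B,B')=R\mathrm{Hom}(A,c^*B')$ for any $B'\in D(X)$. By (Q1) and (Q7), each term of (3.2) commutes with direct sums in $B'$. So $B$ is compact and lies in $D_c(X)$. ∎

### 4.2. Over an affine base

**Proposition 4.3.** *In the notation of §3, every ULA complex $A$ on $\mathbf X$ lies in $c^*D_c(X)$.*

*Proof.* First suppose that $A$ is bounded, or that $R$ is a product of algebraically closed fields.

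Let $s\in S$, and let $\bar s$ be the spectrum of a separable closure of its residue field. Write $\bar s=\varprojlim S_i$, with each $S_i$ affine and étale over a finitely presented closed subscheme of $S$. In the product case, take the clopen neighbourhoods of $s$.

Perfection changes nothing, so Proposition 4.2 gives $A|_{X_{\bar s}^\diamond}\cong c^*B_{\bar s}$. By (Q5), $B_{\bar s}$ comes from a ULA complex $B_i$ on some $X_{S_i}/S_i$. By Lemmas 2.2 and 3.3, after increasing $i$ we have $A\cong c^*B_i$ on $X^\diamond_{S_i}$. By Lemma 3.2, this isomorphism and its inverse extend to $\mathbf X_{S_i}$.

Shrink $S_i$ so that it is an étale cover of an affine, locally closed, constructible subscheme $T\ni s$. The functor $c_*$ commutes with étale localization. So $c_*(A|_{\mathbf X_T})$ is perfect-constructible, and its analytification is $A|_{\mathbf X_T}$.

The constructible topology on $S$ is compact, so finitely many such $T$ cover $S$. Choose a finite filtration of $S$ by quasicompact opens, with each stratum contained in one of these $T$. It gives a finite filtration of $A$. The graded pieces are extensions by zero from the strata, and lie in $c^*D_c(X)$. By full faithfulness, $c^*D_c(X)$ is closed under extensions. This proves the proposition in the two cases.

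It remains to show that $A$ is always bounded. For $s\in S$, let $K_s$ be an algebraic closure of the residue field. Proposition 4.2 and Lemma 3.2 give $A|_{\mathbf X_{K_s}}=c^*B_s$.

Put $R'=\prod_sK_s$. By the product case, $A|_{X_{R'}^\diamond}$ is the analytification of a perfect-constructible complex, so it is bounded. Hence the $B_s$ are uniformly bounded. Every geometric point of $\mathbf X$ lifts to some $\mathbf X_{K_s}$, so $A$ is bounded. ∎

**Proposition 4.4.** *If $B\in D_c(X)$ and $c^*B$ is ULA on $X^\diamond/S^\diamond$, then $B$ is ULA over $S$.*

*Proof.* By (Q5), we may take $R=V$ to be a rank one valuation ring with algebraically closed fraction field. We must show that the cone $Q$ of $B\to j_*j^*B$ vanishes.

Let $\varpi\ne0$ lie in the maximal ideal of $V$. By (Q5) and Lemma 2.2, $N=c^*Q$ is ULA. It vanishes where $\varpi\ne0$, and so does $\mathbb DN$.

Base change to the affinoid perfectoid space $T=S^\diamond\times E$. It is connected, because $H^0(T,\mathbb F_\ell)=H^0(S,\mathbb F_\ell)$.

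Let $\kappa$ be the residue field of $V$. The locus $\{\varpi=0\}$ in $T$ is $\operatorname{Spd}\kappa\times E$. This is a limit of spaces $\operatorname{Spd}\kappa((v))$, so it is a single point $z$. The set $\{z\}$ is closed, stable under generization, and not all of $T$. It cannot be constructible, since it would then be open.

Let $U$ be quasicompact, separated and étale over $X^\diamond\times E$, with structure map $f_U:U\to T$. The complex $f_{U!}(\mathbb DN|_U)$ is perfect-constructible, so its support is constructible. That support lies in $\{z\}$, so it is empty.

Verdier duality now gives $R\Gamma(U,N)=0$ for all such $U$. Since $N$ is bounded, $N=0$. Hence $Q=0$. ∎

*Proof of Theorem A.* All three categories satisfy Zariski descent on $X$ and $S$. They also satisfy descent along $S_{k_0}\to S$, by (Q4) and (Q5). So we may assume that $X$ and $S$ are affine over $k_0$.

The functors exist by Lemma 2.2. They are fully faithful by (Q6) and (3.1). They are essentially surjective by Propositions 4.3 and 4.4. ∎

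*Proof of Corollary C.* We may assume that $S$ is affine. Take $X=S$ and $\Lambda=\mathbb F_\ell$. Then ULA means locally constant with perfect stalks, so Theorem A gives tensor equivalences on local systems. Finite étale covers correspond contravariantly to local systems of commutative $\mathbb F_\ell$-algebras whose stalks are products of copies of $\mathbb F_\ell$. ∎

## 5. Proof of Theorem B

By tilting we may assume that $C$ has characteristic $p$. Choose a pseudo-uniformizer $t$ and a section $k\to\mathcal O_C$. Products without a subscript are over $\operatorname{Spd}k$. Put
$$\mathcal S=\operatorname{Spd}\mathcal O_C,\qquad \mathbb B^n=(\mathbb A^n_k)^\diamond,\qquad \Pi=\operatorname{Spd}k((u)).$$
The sheaf $\Pi$ parametrizes pseudo-uniformizers $u$.

For $\mathcal Y$ over $\mathcal S$ and $m$ a power of $p$, put
$$\mathcal Y_m=\{|t|\le|u|^m\}\subset\mathcal Y\times\Pi .$$
The space $\mathcal S_m$ is affinoid perfectoid and is a v-cover of $\mathcal S$.

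Suppose that $\mathcal Y\to\mathcal S$ is representable in spatial diamonds. Then the $\mathcal Y_m$ form a decreasing sequence of spatial diamonds, each open in the previous one, with intersection $\mathcal Y_s\times\Pi$. By compactness of the constructible topology:

> (∗) Every quasicompact open of $\mathcal Y_s\times\Pi$ extends to one of $\mathcal Y_m$. An inclusion of quasicompact opens of $\mathcal Y_m$ that holds on $\mathcal Y_s\times\Pi$ holds after increasing $m$.

### 5.1. Uniqueness of extensions

The following argument also appears in the treatment of Hecke stacks in [FS] and [AGLR].

**Lemma 5.1.** *If $f:\mathcal Y\to\mathcal S$ is admissible and $\mathcal A$ is ULA, then $\mathcal A=j_*j^*\mathcal A$. In particular, $\Lambda=j_*\Lambda$ on $\mathcal S$.*

*Proof.* We prove the last assertion first. By smooth base change [ECD, 23.16], we may work on $\mathcal S\times\Pi$. Its special fibre is the single point $\Pi$.

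A cofinal system of étale neighbourhoods of this point is given by the loci $|t|\le|u|^m$ in $\mathcal S\times\operatorname{Spd}L$, for $L/k((u))$ finite separable. Their generic fibres are half-open annuli over $C$. These have cohomology $\Lambda$ in degree $0$, $\Lambda(-1)$ in degree $1$, and nothing else. Enlarging $L$ multiplies $H^1$ by the ramification index, so $H^1$ dies in the colimit. Thus $j_*\Lambda=\Lambda$.

Now (2.2) gives
$$\mathcal A=\mathcal Hom(\mathbb D\mathcal A,f^!j_*\Lambda)=j_*\mathcal Hom(j^*\mathbb D\mathcal A,f_\eta^!\Lambda)=j_*j^*\mathcal A.\qquad∎$$

### 5.2. Lifting coordinates by rescaling

The next lemma is a quantitative relative of the specialization map of a kimberlite [G]. It needs no kimberlite hypothesis.

**Lemma 5.2.** *Let $\mathcal X\to\mathcal S$ be representable in spatial diamonds.*

1. *Every quasicompact open immersion into $\mathcal X_s$ extends to a quasicompact open immersion into $\mathcal X$.*
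2. *For every map $z:\mathcal X_s\to\mathbb B^n$, there is a quasicompact injection $\widetilde{\mathcal X}\subset\mathcal X\times\mathbb B^n$ with the following properties. Its special fibre is the graph of $z$. Its generic fibre is open in $\mathcal X_\eta\times\mathbb B^n$, and is a torsor over $\mathcal X_\eta$ under the ball of radius $|t|^{1/m}$, for some $m$.*

*Proof.* We prove (2) first. Put $\mathcal Y=\mathcal X\times\mathbb B^n$. By (∗), extend
$$\{(x,y,u):|y-z(x)|\le|u|\}\subset\mathcal Y_s\times\Pi$$
to a quasicompact open $\mathcal V\subset\mathcal Y_m$. After increasing $m$, the following hold.

- (a) The map $\mathcal V\to\mathcal X_m$ is surjective.
- (b) If $(x,y,u)\in\mathcal V$, then $(x,y',u)\in\mathcal V$ if and only if $|y-y'|\le|u|$.
- (c) If $(x,y,u')\in\mathcal V$ and $|u|^p\le|u'|\le|u|$, then $(x,y,u)\in\mathcal V$.

Indeed, each statement holds where $t=0$, and each is expressed by inclusions of quasicompact opens in a spatial diamond. So the compactness argument of (∗) applies. For (a), we use that projection along a ball is open. For (c), we use that the annulus $\{|u|^p\le|u'|\le|u|\}\subset\Pi\times\Pi$ is affinoid.

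Iterating the dilation $u\mapsto u^p$ removes the lower bound in (c). At a geometric point with $|u'|\le|u|$, choose $r\ge0$ with $|u|^{p^{r+1}}\le|u'|\le|u|^{p^r}$. Apply (c) along the chain $u',u^{p^r},\dots,u^p,u$. This gives:

- (c′) If $(x,y,u')\in\mathcal V$ and $|u'|\le|u|$, then $(x,y,u)\in\mathcal V$.

Let $\widetilde{\mathcal X}\subset\mathcal Y$ be the subsheaf whose geometric points $(x,y)$ satisfy
$$t\ne0\ \text{ and }\ (x,y,t^{1/m})\in\mathcal V,\qquad\text{or}\qquad t=0\ \text{ and }\ y=z(x).$$
By (a) and (b), its two fibres are as claimed.

Quasicompactness of the inclusion can be checked after taking the product with $\Pi$. Let $w_r$ be whichever of $u^{p^r}$ and $t^{1/m}$ has the larger absolute value. Put
$$\mathcal V_r=\{(x,y,u):(x,y,w_r)\in\mathcal V\}\subset\mathcal Y\times\Pi.$$
By (c′), this is well defined when the two absolute values agree, and it decreases with $r$. It is a quasicompact open immersion, as one sees on the two rational loci where $w_r=u^{p^r}$ and $w_r=t^{1/m}$.

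Where $t\neq0$, we have $w_r=t^{1/m}$ for large $r$. Where $t=0$, membership in every $\mathcal V_r$ means $y=z(x)$. So $\widetilde{\mathcal X}\times\Pi=\bigcap_r\mathcal V_r$, and the inclusion is quasicompact.

For (1), let $V\subset\mathcal X_s$ be the given open. Extend $V\times\Pi$ to a quasicompact open $\mathcal V\subset\mathcal X_m$. For large $m$, the analogue of (c) holds in both directions, for points $(x,u')$ of $\mathcal X_m$. The same chain then shows that membership in $\mathcal V$ is independent of $u$. So $\mathcal V$ descends along the v-cover $\mathcal X_m\to\mathcal X$. ∎

### 5.3. The Künneth formula

For complexes $M,M'$ on the generic fibres of two v-sheaves over $\mathcal S$, there is a natural map
$$j_*M\boxtimes_{\mathcal S}j_*M'\longrightarrow j_*(M\boxtimes M'). \tag{5.1}$$
It is an isomorphism on the generic fibre. Write
$$\kappa(M,M'):\Psi M\boxtimes\Psi M'\to\Psi(M\boxtimes M')$$
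for its special fibre.

**Proposition 5.3.** *Let $\mathcal X,\mathcal X'$ be as in Theorem B, and let $A,A'$ be ULA on their generic fibres. Then (5.1) is an isomorphism for $A,A'$.*

*Proof.* We must show that $\kappa(A,A')$ is an isomorphism. By Lemma 5.2(1), we may assume that $Z$ and $Z'$ are affine.

Choose a closed immersion $Z\subset\mathbb A^n_k$ and apply Lemma 5.2(2). We obtain finite-dimensional maps
$$\mathcal X\xleftarrow{\ q\ }\widetilde{\mathcal X}\xrightarrow{\ g\ }\mathbb B^n_{\mathcal S},$$
where $q_s$ is an isomorphism and $g_s$ is a closed immersion. Put $\tilde A=q_\eta^*A$ and $G=g_{\eta*}\tilde A$. Since $q_\eta$ is a torsor under a ball, (Q3) and the acyclicity of balls give $q_{\eta*}\tilde A=A$. Make the same constructions for $\mathcal X'$.

*Step 1: $G$ lies in the thick subcategory generated by the $h_*\Lambda$, with $h$ as in (Q7).*

The space $\widetilde{\mathcal X}_\eta$ is a quasicompact open of $\mathcal X_\eta\times\mathbb B^n$. So $q_\eta^*\mathbb DA$ is ULA over $\mathbb B^n_C$, with relative dual $\tilde A$. By (Q4), the complex
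$$F=g_{\eta!}\,q_\eta^*\mathbb DA$$
is perfect-constructible. By (Q7), it lies in the thick subcategory generated by the $h_!\Lambda$. Verdier duality gives $G=\mathcal Hom(F,\Lambda)$, and $\mathcal Hom(h_!\Lambda,\Lambda)=h_*\Lambda$.

*Step 2: behaviour of $\kappa$ under direct images.*

Let $a,a'$ be finite-dimensional maps over $\mathcal S$. Let $M,M'$ be overconvergent on the generic fibres of their sources. By (Q3), $\Psi$ commutes with direct image along $a$, $a'$ and $a\times a'$. We obtain a square
$$\begin{array}{ccc}
a_{s*}\Psi M\boxtimes a'_{s*}\Psi M'&\xrightarrow{\ \kappa(a_*M,\,a'_*M')\ }&\Psi(a_*M\boxtimes a'_*M')\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
(a\times a')_{s*}(\Psi M\boxtimes\Psi M')&\xrightarrow{\ (a\times a')_{s*}\kappa(M,M')\ }&(a\times a')_{s*}\Psi(M\boxtimes M').
\end{array}$$
It commutes, because both composites are the special fibre of the Künneth map for $j_*a_*=a_*j_*$.

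The right arrow is an isomorphism by Lemma 2.1(3). The left arrow is an isomorphism if $a_s,a'_s$ are closed immersions. By Lemma 2.1(3), it is also an isomorphism if $\Psi M,\Psi M'$ are overconvergent.

*Step 3: $\kappa(G,G')$ is an isomorphism.*

Let $h:U\to\mathbb B^n_C$ be as in (Q7), with algebraic model $\mathcal U$. Put
$$\mathcal U_{\mathcal S}=\mathcal U^\diamond\times_{(\operatorname{Spec}\mathcal O_C)^\diamond}\mathcal S.$$
Its generic fibre is $U$, and $h$ extends to a finite-dimensional map $\mathcal U_{\mathcal S}\to\mathbb B^n_{\mathcal S}$.

By (Q5) and Lemma 2.2, the constant sheaf on $U$ extends to a ULA complex on $\mathcal U_{\mathcal S}$. By Lemma 5.1, this extension is $j_*\Lambda$. In particular, $\Psi\Lambda$ is overconvergent.

For a second such map $h'$, the exterior product of the two extensions is ULA. Lemma 5.1 shows that $\kappa(\Lambda_U,\Lambda_{U'})$ is an isomorphism. By Step 2, so is $\kappa(h_*\Lambda,h'_*\Lambda)$. By Step 1, so is $\kappa(G,G')$.

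*Step 4: conclusion.*

Apply Step 2 to $g,g'$. Direct image along the closed immersion $g_s\times g'_s$ is conservative, so $\kappa(\tilde A,\tilde A')$ is an isomorphism. Now apply Step 2 to $q,q'$. It shows that $\kappa(q_*\tilde A,q'_*\tilde A')=\kappa(A,A')$ is an isomorphism. ∎

### 5.4. End of the proof

(1) We follow the formal argument used for schemes in [HS]. Let $A$ be ULA on $\mathcal X_\eta$. Put $\mathcal A=j_*A$ and $\mathcal A'=j_*\mathbb DA$. By Proposition 5.3 and Lemma 5.1,
$$\mathcal A'\boxtimes_{\mathcal S}\mathcal A=j_*(\mathbb DA\boxtimes A),\qquad\Lambda_{\mathcal S}=j_*\Lambda .$$
By adjunction, the maps (2.1) for $A$ extend to maps
$$\Delta_!\Lambda\to\mathcal A'\boxtimes_{\mathcal S}\mathcal A,\qquad f_!(\mathcal A\otimes\mathcal A')\to\Lambda_{\mathcal S}.$$
The two triangle composites are endomorphisms of $j_*A$ and $j_*\mathbb DA$ that restrict to the identity on $\mathcal X_\eta$. Since $j_*$ is fully faithful, they are identities. So $\mathcal A$ is ULA by (Q4). Together with Lemma 5.1, this proves (1).

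(2) By base change, $\Psi A=i^*\mathcal A$ is ULA on $Z^\diamond$ over $\operatorname{Spd}k$. Apply Theorem A.

(3) We have $\mathbb D\mathcal A=j_*\mathbb DA$. Duals of ULA complexes commute with base change, and with $c^*$ by Lemma 2.2. This gives compatibility with duality. Compatibility with exterior products is Proposition 5.3.

Finally, $R\Gamma(\mathcal X_\eta,A)$ is dual to $R\Gamma_c(\mathcal X_\eta,\mathbb DA)$, so it is perfect. By Lemma 5.1, $f_*\mathcal A=j_*f_{\eta*}A$ is the constant complex with this value. Restricting to the special fibre by (Q3) gives
$$R\Gamma(\mathcal X_\eta,A)=R\Gamma(Z^\diamond,c^*B)=R\Gamma(Z,B).\qquad∎$$

## 6. Two examples

**Theorem A fails over a nonarchimedean base.** Let $C$ have characteristic $p$, and put $\phi(x)=\sum_{r\ge0}t^{p^r}x^{1/p^r}$. The graph $\Gamma$ of $\phi$ is a closed subdiamond of $\mathbb B^2_C$ isomorphic to $\mathbb B^1_C$. So the constant sheaf on $\Gamma$ is ULA over $C$.

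However, $\Gamma$ is not Zariski closed. Otherwise it would be generically purely inseparable over the $x$-disc, so $b\,\phi^{p^N}\in C\langle x\rangle$ for some $N$ and some nonzero $b\in C\langle x\rangle$. Sorting exponents modulo $\mathbb Z$ shows that this is impossible. Thus Theorem B covers complexes that are not Zariski-constructible, even on formal schemes.

**The ULA hypothesis in Theorem B(2) cannot be dropped.** Take $\mathcal X=\mathbb B^1_{\mathcal S}$ and $A=h_{\eta*}\Lambda$, where $h$ is the inclusion of $\{|x|=1\}$. By (Q3) and Lemma 5.1, $\Psi A=h_{s*}\Lambda$. Its stalk is $\Lambda$ at the trivial valuation of $k(x)$ and $0$ at the $x$-adic valuation. An algebraic complex has isomorphic stalks at these two points.
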